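\documentclass{amsart}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\oK}{{^\circ\!K}}
\newcommand{\orho}{{^\circ\!\rho}}
\newcommand{\He}{\check{\mathcal{H}}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Hecke algebras of tame supercuspidal types]{A short proof of the Hecke algebra isomorphism for tame supercuspidal types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a tamely ramified connected reductive group over a non-archimedean local field of odd residue characteristic. Ohara proved Yu's conjecture that the Hecke algebra of a tame supercuspidal type of $G$ is isomorphic to that of a depth-zero type of a twisted Levi subgroup. We give a shorter proof in the same generality. The Weil representation enters through a single vector of its Schr\"odinger model, small residue fields need no separate treatment, and the isomorphism is given by a formula that involves no choices.
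\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected reductive group over a non-archimedean local field $F$. Suppose that the residue characteristic $p$ is odd and that $G$ splits over a tame extension. The category of smooth complex representations of $G(F)$ is a product of blocks \cite{Ber}, and a block that admits a type is equivalent to the module category of the Hecke algebra of that type \cite[Theorem~4.3]{BK2}. Morris \cite{Mo} described these algebras in depth zero, so one would like to reduce the general case to his.

In \cite{Yu}, Yu built a supercuspidal type $(\oK,\orho)$ of $G(F)$ from a depth-zero type $(\oK^0,\orho_{-1})$ of a twisted Levi subgroup $G^0$ and a sequence of generic characters. He predicted that the two types have isomorphic Hecke algebras \cite[Conjecture~0.2]{Yu}. After a partial result of Adler and Mishra \cite{AM}, the conjecture was proved by Ohara \cite[Theorem~4.5]{Oh}. Adler, Fintzen, Mishra and Ohara \cite{AFMO} later extended the isomorphism, with a quadratic twist, to the types of Kim and Yu \cite{KY}.

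The main difficulty is to bound the set of elements that intertwine $\orho$. Ohara does this by adapting Fintzen's proof of supercuspidality \cite[Theorem~3.1]{Fin}. That argument uses G\'erardin's description of the Weil representation on an arbitrary maximal parabolic subgroup as an induced representation \cite[Theorem~2.4(b)]{Ge}, and then decomposes the induced representation. Fintzen and Schwein \cite[Section~4.6]{FS} avoid G\'erardin's theorem by a commutator argument, which requires the residue field to have more than three elements. Takaya \cite{Ta} treats twisted Heisenberg--Weil representations, again by describing their restrictions to parabolic subgroups.

In this paper, we reprove Ohara's theorem (Theorem~\ref{main}). We keep Fintzen's plan: reduce to an element of $G^0(F)$, attach to it a parabolic subgroup $P$ with unipotent radical $N$, and contradict cuspidality. The computation in the middle of this plan is replaced by two observations.
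\begin{itemize}
\item The characters in Yu's datum are trivial on $N$. Moreover, if $A$ is the isotropic subspace cut out by $N$ in one of Yu's symplectic spaces, then the depth-zero part of $N$ acts trivially on $A^\perp/A$, simply because $[P,N]\subset N$.
\item A symplectic transformation of $p$-power order that is trivial on $A^\perp/A$ fixes all $A$-invariant vectors of the Weil representation, because these are spanned by the $A^\perp$-translates of one fixed vector.
\end{itemize}
Thus no Weil representation of $A^\perp/A$ appears, no induced representation is decomposed, and there is no condition on the residue field. The isomorphism is then obtained by tensoring functions with the Heisenberg--Weil factor of $\orho$. This device is familiar from \cite[Section~5.6]{BK1}. It yields the same map as Ohara's, without his inductive comparison of intertwining spaces or his computation of structure constants.

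Apart from Bruhat--Tits theory and the construction of the types, we quote only Yu's theorem on the intertwining of one generic character (Theorem~\ref{generic}). That theorem does not involve Weil representations, and it is also the starting point of \cite{Fin} and, through \cite[Proposition~4.1]{Yu}, of \cite{Oh}.

Section~\ref{secnot} fixes notation. Section~\ref{secyu} recalls Yu's types and states the results we quote. Section~\ref{sechecke} contains the proof.

\section{Notation and assumptions}\label{secnot}
We keep the assumptions on $F$, $p$ and $G$ made above, and fix a uniformizer $\varpi$ of $F$. Representations and characters are smooth and complex. We write $V^H$ for the vectors of $V$ fixed by $H$.

For a point $y$ of the enlarged building $\mathcal{B}(G,F)$, let $[y]$ be its image in the reduced building. The stabilizers of $y$ and $[y]$ are $G(F)_y$ and $G(F)_{[y]}$. The Moy--Prasad subgroups of $G(F)$ and of a root group are $G(F)_{y,r}$ and $U_\alpha(F)_{y,r}$. Apartments are denoted by $\mathcal{A}(\cdot,\cdot)$ and root systems by $\Phi(\cdot,\cdot)$.

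An $F$-rational cocharacter $\lambda$ of $G$ defines a parabolic subgroup, whose roots are those with $\alpha(\lambda)\ge0$. We denote by $P_\lambda$ its group of $F$-points and by $N_\lambda$ the group of $F$-points of its unipotent radical. Thus $\lambda(\varpi)^m n\lambda(\varpi)^{-m}\to1$ as $m\to\infty$, for every $n\in N_\lambda$.

For a representation $\rho$ of a subgroup $H$ of $G(F)$, put ${}^gH=gHg^{-1}$ and ${}^g\rho(x)=\rho(g^{-1}xg)$. The element $g$ \emph{intertwines} $\rho$ if $\operatorname{Hom}_{H\cap{}^gH}({}^g\rho,\rho)\neq0$.

\section{Review of Yu's construction}\label{secyu}
We begin with the Weil representation. Fix a non-trivial character $\psi$ of $\Fp$. For a symplectic space $W$ over $\Fp$, possibly zero, let $W^\#=W\times\Fp$ with the product
\[
(w,t)(w',t')=(w+w',\,t+t'+\tfrac12\langle w,w'\rangle).
\]
Let $(\omega,V)$ be the Heisenberg--Weil representation of $\Sp(W)\ltimes W^\#$ with central character $\psi$ \cite[Section~2]{Ge}. It is irreducible on $W^\#$. We abbreviate $\omega((w,0))$ to $\omega(w)$, and $V^{A\times\{0\}}$ to $V^A$. We need one property of $\omega$, which is read off from the Schr\"odinger model.
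\begin{description}
\item[W] Let $L\subset W$ be a Lagrangian subspace. Then $V^L$ is a line $\mathbb{C}v$, and the vectors $\omega(w)v$ form a basis of $V$ as $w$ runs over representatives of $W/L$. Every element of $\Sp(W)$ of $p$-power order that stabilizes $L$ fixes $v$.
\end{description}
\begin{remark}
Property {\bf W} is elementary. Its first part holds because the Heisenberg representation is induced from $L\times\Fp$. The stabilizer $\operatorname{GL}(L)\ltimes\operatorname{Sym}^2L$ of $L$ therefore acts on $v$ by a character, and its abelianization has order prime to $p$ unless $\Sp(W)=\operatorname{SL}_2(\mathbb{F}_3)$. In that case the Heisenberg representation has three extensions, and the last part of {\bf W} is the normalization that selects the Weil representation among them.
\end{remark}

A datum for a tame supercuspidal type consists of the following objects \cite[Sections~3 and~15]{Yu}.
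\begin{description}
\item[D1] Twisted Levi subgroups $G^0\subsetneq\dots\subsetneq G^d=G$, split over a tame extension, with $Z(G^0)/Z(G)$ anisotropic.
\item[D2] A point $y\in\mathcal{B}(G^0,F)\subset\mathcal{B}(G,F)$ lying over a vertex of the reduced building of $G^0$.
\item[D3] Real numbers $0<r_0<\dots<r_{d-1}\le r_d$, or a single number $r_0\geq0$ if $d=0$.
\item[$^\circ$D4] An irreducible representation $(\orho_{-1},V_0)$ of $G^0(F)_y$ whose restriction to $G^0(F)_{y,0}$ is inflated from a cuspidal representation of $G^0(F)_{y,0}/G^0(F)_{y,0+}$.
\item[D5] Characters $\phi_i$ of $G^i(F)$ for $0\le i\le d$, where for $i<d$ the character $\phi_i$ is $G^{i+1}$-generic of depth $r_i$ relative to $y$ \cite[Section~9]{Yu}. Yu's condition on the depth of $\phi_d$ will play no role.
\end{description}
Put $K^0=G^0(F)_{[y]}$ and $\oK^0=G^0(F)_y$. By {\bf D1}, $K^0$ is also the stabilizer of the vertex in {\bf D2}.

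Let $T$ be a maximal torus of $G^0$, split by a finite tame Galois extension $E$, with $y\in\mathcal{A}(T,E)$, and put $U_0=T$. For $1\le i\le d$, let $t_i(\alpha)=r_{i-1}$ for $\alpha\in\Phi(G^{i-1},T)\cup\{0\}$, and let $t_i(\alpha)=r_{i-1}/2$ for the other roots of $G^i$. Let $J^i(E)$ be the group generated by the $U_\alpha(E)_{y,t_i(\alpha)}$, and put $J^i=J^i(E)\cap G(F)$. Replacing $r_{i-1}/2$ by $(r_{i-1}/2)+$ gives a subgroup $J^i_+$. The groups $J^i$ and $J^i_+$ do not depend on $(T,E)$, and $K^0$ normalizes them \cite[Sections~1--3]{Yu}. Yu's groups are
\[
K=K^0J,\qquad \oK=\oK^0J,\qquad\text{where } J=J^1\cdots J^d.
\]
The subgroup $J$ is normal in $K$, and $K^0\cap J\subset G^0(F)_{y,0+}$.

The character $\phi_{i-1}$ determines a character $\hat\phi_{i-1}$ of $J^i_+$ \cite[Section~4]{Yu}. The quotient $W_i=J^i/J^i_+$ is a symplectic space over $\Fp$, with $\psi(\langle a,b\rangle)=\hat\phi_{i-1}(aba^{-1}b^{-1})$ \cite[Lemma~11.1]{Yu}. Conjugation gives a homomorphism $K^0\to\Sp(W_i)$, which is trivial on $G^0(F)_{y,0+}$. Yu's canonical special isomorphism \cite[Proposition~11.4]{Yu} is a $K^0$-equivariant surjective homomorphism
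\[
j_i\colon J^i\longrightarrow W_i^\#
\]
that lifts $J^i\to W_i$ and satisfies $\psi\circ j_i=\hat\phi_{i-1}$ on $J^i_+$. It is the restriction of a map on $J^i(E)$, defined by requiring the second coordinate to vanish on the positive root groups and on the negative root groups; see also \cite[Section~3.3]{HM}. The result does not depend on $(T,E)$ or on the ordering of the roots. So the definition gives:
\begin{description}
\item[S] If $U$ is the unipotent radical of a Borel subgroup of $G_E$ containing $T_E$, then $j_i(J^i\cap U(E))$ is contained in $W_i\times\{0\}$.
\end{description}

Let $(\omega_i,V_i)$ be the Heisenberg--Weil representation attached to $W_i$. For $0\le i\le d$, let $\chi_i$ be the character $\phi_i\phi_{i+1}\cdots\phi_d$ of $G^i(F)$. Yu's construction produces a representation $\kappa$ of $K$ on $V_1\otimes\dots\otimes V_d$, given by
\begin{align}
\kappa(k)&=\chi_0(k)\cdot\omega_1(k)\otimes\dots\otimes\omega_d(k) &&(k\in K^0),\label{eqK}\\
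\kappa(x)&=\chi_i(x)\cdot 1\otimes\dots\otimes\omega_i(j_i(x))\otimes\dots\otimes1 &&(x\in J^i);\label{eqJ}
\end{align}
see \cite[Section~2]{Fin} for this form of the construction. We extend $\orho_{-1}$ to $\oK$ by letting $J$ act trivially. The \emph{tame supercuspidal type} attached to the datum is $(\oK,\orho)$, where
\[
\orho=\orho_{-1}\otimes\kappa|_{\oK}.
\]

Finally, we quote the following consequence of genericity.
\begin{theorem}[{\cite[Theorem~9.4]{Yu}}]\label{generic}
Let $1\le i\le d$. An element of $G^i(F)$ that intertwines the character $\hat\phi_{i-1}$ of $J^i_+$ lies in $J^iG^{i-1}(F)J^i$.
\end{theorem}

\section{Hecke algebra isomorphism}\label{sechecke}
Let $\He(G(F),\orho)$ be the space of compactly supported functions $f\colon G(F)\to\End(V_0\otimes\dots\otimes V_d)$ such that
\[
f(k_1gk_2)=\orho(k_1)f(g)\,\orho(k_2)\qquad(k_1,k_2\in\oK).
\]
It is an algebra under convolution, with $\oK$ given volume one. We define $\He(G^0(F),\orho_{-1})$ in the same way from $(\oK^0,\orho_{-1})$. If $f(g)\neq0$, then $g$ intertwines $\orho$. The supports are therefore controlled by the following proposition.

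\begin{proposition}\label{support}
Every element of $G(F)$ that intertwines $\orho$ lies in $K$.
\end{proposition}

We start with a lemma on finite groups. It can also be deduced from \cite[Theorem~2.4(b)]{Ge}, as in \cite{Fin}, but a direct proof is quicker.

\begin{lemma}\label{weil}
Let $A$ be a totally isotropic subspace of a symplectic space $W$ over $\Fp$. Let $u\in\Sp(W)$ have $p$-power order and satisfy $(u-1)A^\perp\subset A$. Then $\omega(u)$ is the identity on $V^A$.
\end{lemma}
\begin{proof}
Choose a Lagrangian subspace $L$ with $A\subset L\subset A^\perp$, and let $v$ be as in {\bf W}. Since $(u-1)L\subset A\subset L$, the element $u$ stabilizes $L$, and so it fixes $v$. An element $a\in A$ multiplies the basis vector $\omega(w)v$ by $\psi(\langle a,w\rangle)$. Hence $V^A$ is spanned by the $\omega(w)v$ with $w\in A^\perp$. For such $w$ we have $uw=w+a$ with $a\in A$ and $\langle w,a\rangle=0$, so
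\[
\omega(u)\omega(w)v=\omega(uw)v=\omega(w)\omega(a)v=\omega(w)v.\qedhere
\]
\end{proof}

In the next two lemmas, $S$ is a maximal split torus of $G^0$ with $y\in\mathcal{A}(S,F)$, and $\lambda$ is a cocharacter of $S$. We choose $(T,E)$ with $S\subset T$ and $\mathcal{A}(S,F)\subset\mathcal{A}(T,E)$, which is possible by \cite[Section~2]{Yu}. Put
\[
N_0=N_\lambda\cap G^0(F)_{y,0},\qquad N_i=N_\lambda\cap J^i\quad(1\le i\le d).
\]
The group $N_0$ is pro-$p$, and it is generated by the $U_a(F)_{y,0}$ with $a\in\Phi(G^0,S)$ and $a(\lambda)>0$.

\begin{lemma}\label{basic}
The character $\chi_i$ is trivial on $N_i$ for $0\le i\le d$. For $1\le i\le d$, the following hold.
\begin{enumerate}
\item $j_i(N_i)\subset W_i\times\{0\}$. In particular, $j_i$ and $\hat\phi_{i-1}$ are trivial on $N_\lambda\cap J^i_+$.
\item $J^i=(N_{-\lambda}\cap J^i)(P_\lambda\cap J^i)$.
\item $N_i$ lies in the group generated by the $U_\alpha(E)_{y,t_i(\alpha)}$ with $\alpha\in\Phi(G^i,T)$ and $\alpha(\lambda)>0$.
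\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of $\chi_i$ is open and normal in $G^i(F)$, and conjugation by powers of $\lambda(\varpi)\in G^i(F)$ moves any element of $N_i$ into it. This proves the first claim.

Order the roots so that those with $\alpha(\lambda)>0$ are positive. Then (1) follows from {\bf S}. By \cite[6.4.48]{BT}, $J^i(E)$ is the product of the $U_\alpha(E)_{y,t_i(\alpha)}$, taken over the negative roots, then $0$, then the positive roots, with the roots of each sign in any order. Since factorization in the big cell is unique, we obtain (3), and also the analogue of (2) over $E$. The two factors of an $F$-rational element are Galois invariant, again by uniqueness, which gives (2).
\end{proof}

\begin{lemma}\label{cusp}
If $\lambda$ is not central in $G^0$, then no non-zero vector of $\orho$ is fixed by all of $N_0,\dots,N_d$.
\end{lemma}
\begin{proof}
Fix $i\ge1$. Let $A$, $B$, $A'$, $B'$ be the images in $W_i$ of the intersections of $J^i$ with $N_\lambda$, $P_\lambda$, $N_{-\lambda}$, $P_{-\lambda}$, respectively. We first check that $A^\perp=B$ (compare \cite[Lemma~13.6]{Yu} and \cite[Section~5]{KY}). Commutators of $N_i$ with $P_\lambda\cap J^i$ lie in $N_\lambda\cap J^i_+$, so $A\perp B$ by Lemma~\ref{basic}(1). In particular, $A$ is totally isotropic. Likewise $A'\perp B'$. Lemma~\ref{basic}(2) for $\pm\lambda$ gives $W_i=A'+B=A+B'$. If $a'\in A'$, $b\in B$ and $a'+b\in A^\perp$, then $a'$ is orthogonal to $A+B'=W_i$, so $a'=0$. Thus $A^\perp=B$.

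Let $u\in N_0$ and $x\in P_\lambda\cap J^i$. Since $x$ normalizes $N_\lambda$ and $u$ normalizes $J^i$, we have $uxu^{-1}x^{-1}\in N_i$. This says that $(u-1)A^\perp\subset A$. Moreover, $j_i(N_i)=A\times\{0\}$ by Lemma~\ref{basic}(1). By Lemma~\ref{weil}, $\omega_i(N_0)$ acts trivially on $V_i^{j_i(N_i)}$.

By \eqref{eqJ} and the triviality of $\chi_i$ on $N_i$, the group $N_i$ acts on $\orho$ through $\omega_i\circ j_i$ on the factor $V_i$ alone. The vectors fixed by $N_1,\dots,N_d$ therefore form the subspace
\[
V_0\otimes V_1^{j_1(N_1)}\otimes\dots\otimes V_d^{j_d(N_d)}.
\]
By \eqref{eqK}, the previous paragraph, and the triviality of $\chi_0$ on $N_0$, the group $N_0$ acts on this subspace through $\orho_{-1}$ on $V_0$ alone.

It remains to see that $V_0^{N_0}=0$. The image of $N_0$ in $G^0(F)_{y,0}/G^0(F)_{y,0+}$ is the unipotent radical of the parabolic subgroup defined by $\lambda$. By {\bf D2}, the roots of this reductive quotient span the same real vector space as $\Phi(G^0,S)$. One of them is thus non-zero on $\lambda$, so the parabolic subgroup is proper. Now cuspidality gives $V_0^{N_0}=0$.
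\end{proof}

\begin{proof}[Proof of Proposition~\ref{support}]
Let $g$ intertwine $\orho$. We are free to multiply $g$ on either side by elements of $\oK$.

We first reduce to $g\in G^0(F)$, as in \cite[Section~4]{Yu} and \cite{Fin}. Suppose that $g\in G^i(F)$ with $i\ge1$. By \eqref{eqJ}, $J^i_+$ acts on $\orho$ by the character $\chi_i\hat\phi_{i-1}$. Since $\chi_i$ is a character of $G^i(F)$, the element $g$ intertwines $\hat\phi_{i-1}$. By Theorem~\ref{generic}, we may assume that $g\in G^{i-1}(F)$. After $d$ steps, $g\in G^0(F)$.

Assume that $g\notin K^0$. Choose a maximal split torus $S$ of $G^0$ whose apartment contains $y$ and $gy$, and choose $(T,E)$ as above. Choose a cocharacter $\lambda$ of $S$ such that $\alpha(\lambda)$ and $\alpha(gy-y)$ have the same sign in $\{-,0,+\}$ for all $\alpha\in\Phi(G,T)$. It exists because these finitely many homogeneous rational conditions have the real solution $gy-y$. Since $g\notin K^0$, the cocharacter $\lambda$ is not central in $G^0$.

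If $\alpha(\lambda)>0$, then for $t\geq 0$ we have
\[
U_\alpha(E)_{y,t}=U_\alpha(E)_{gy,\,t+\alpha(gy-y)}\subset U_\alpha(E)_{gy,\,t+},
\]
and the same inclusion holds for the relative root groups of $G^0$. The group ${}^gJ^i_+$ is defined like $J^i_+$, with $gy$ in place of $y$. So the description of $N_0$ and Lemma~\ref{basic}(3) give
\[
g^{-1}N_0g\subset G^0(F)_{y,0+},\qquad g^{-1}N_ig\subset J^i_+\quad(1\le i\le d).
\]

We claim that $\orho$ is trivial on each $g^{-1}N_ig$. The character $\chi_i$ is trivial on this group, because it is trivial on $N_i$ and invariant under conjugation by $g$. For $i=0$ the claim follows from \eqref{eqK}, since $G^0(F)_{y,0+}$ acts trivially on $V_0$ and on $W_1,\dots,W_d$. For $i\ge1$ it follows from \eqref{eqJ} and Lemma~\ref{basic}(1), applied to the cocharacter $g^{-1}\lambda g$ of the torus $g^{-1}Sg$, whose apartment contains $y$.

Thus every $N_i$ lies in $\oK\cap{}^g(\oK)$ and acts trivially on ${}^g(\orho)$. The image of a non-zero intertwining operator ${}^g(\orho)\to\orho$ is then fixed by $N_0,\dots,N_d$. This contradicts Lemma~\ref{cusp}, so $g\in K^0$.
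\end{proof}

We can now prove Ohara's theorem.

\begin{theorem}\label{main}
There is an algebra isomorphism
\[
\He(G^0(F),\orho_{-1})\longrightarrow\He(G(F),\orho),\qquad f\longmapsto\tilde f,
\]
such that $\supp(\tilde f)=\oK\supp(f)\,\oK$ for all $f$. The function $\tilde f$ vanishes outside $K$ and is given on $K$ by
\[
\tilde f(kx)=f(k)\otimes\kappa(kx)\qquad(k\in K^0,\ x\in J).
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{support}, the elements of $\He(G(F),\orho)$ are supported in $K=K^0J$, and so they are determined by their restrictions to $K^0$. The same proposition for the group $G^0$, with $d=0$ and $\phi_0=1$, shows that every $f\in\He(G^0(F),\orho_{-1})$ is supported in $K^0$.

Such an $f$ is invariant under $K^0\cap J$, so it may be viewed as a function on $K/J$. Hence $\tilde f$ is well defined. It belongs to $\He(G(F),\orho)$ because $\kappa$ is a representation of the whole group $K$. Its support is $\supp(f)J=\oK\supp(f)\,\oK$. In particular, the linear map $f\mapsto\tilde f$ is injective.

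The natural map $K^0/\oK^0\to K/\oK$ is bijective. Hence, for $k\in K^0$,
\[
(\tilde f_1*\tilde f_2)(k)=\sum_{h\in K^0/\oK^0}f_1(h)f_2(h^{-1}k)\otimes\kappa(h)\kappa(h^{-1}k)=(f_1*f_2)(k)\otimes\kappa(k).
\]
So the map is multiplicative.

For surjectivity, let $f'\in\He(G(F),\orho)$ and $k\in K^0$. For $x\in J$ we have $\orho(x)=1\otimes\kappa(x)$, and therefore
\[
(1\otimes\kappa(x))f'(k)=f'(xk)=f'(k)(1\otimes\kappa(k^{-1}xk)).
\]
Thus $f'(k)(1\otimes\kappa(k)^{-1})$ commutes with $1\otimes\kappa(J)$. By \eqref{eqJ} and the irreducibility of the Heisenberg representations, $\kappa(J)$ spans $\End(V_1\otimes\dots\otimes V_d)$. It follows that $f'(k)=f(k)\otimes\kappa(k)$ for a unique $f(k)\in\End(V_0)$. Extend $f$ by zero to $G^0(F)$. It has compact support, and cancelling $\kappa$ in the transformation law of $f'$ shows that $f\in\He(G^0(F),\orho_{-1})$. Since $f'$ and $\tilde f$ agree on $K^0$, they are equal.
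\end{proof}

\begin{remark}
Truncating the datum at $G^i$ gives Yu's type $(\oK^i,\orho_i)$ of $G^i(F)$. Theorem~\ref{main} applies to each truncation, so the Hecke algebras of all these types are isomorphic, as \cite[Conjecture~0.2]{Yu} asserts. The statement on supports also shows that an element of $K^0$ intertwines $\orho$ if and only if it intertwines $\orho_{-1}$. Together with Proposition~\ref{support}, this recovers \cite[Proposition~4.1]{Oh}, on which Ohara bases his computation for regular supercuspidal types.
\end{remark}

\end{document}
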